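\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\htop}{h_{\rm top}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Log}{Log}

\title{Entropies of automorphisms of abelian varieties\\ and compact K\"ahler manifolds}
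\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which numbers are, up to a rational factor, entropies of automorphisms of compact K\"ahler manifolds of arbitrary dimension. Such a number is the logarithm of a bi-Perron unit. We solve the problem completely for abelian varieties, and find that every bi-Perron unit with symmetric or alternating Galois group occurs. We then prove that whenever the exponential of the entropy of a surjective self-map of a compact K\"ahler manifold is totally real, a multiple of that entropy occurs on an abelian variety of the same dimension. This settles the problem on all compact K\"ahler manifolds for generic units, totally real units and units of degree at most five. In particular, some bi-Perron units occur in no dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

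Let $X$ be a connected compact K\"ahler manifold of dimension $n$ and let $f\colon X\to X$ be a surjective holomorphic map. Write $\lambda_k(f)$ for the $k$-th dynamical degree, the spectral radius of $f^*$ on ${\rm H}^{k,k}(X)$. The theorems of Gromov \cite{Gro} and Yomdin \cite{Yom} give
\[
\htop(f)=\max_k\log\lambda_k(f),
\]
so the entropy is the logarithm of an algebraic integer. This paper asks which algebraic integers appear.

For surface automorphisms of positive entropy one finds only Salem numbers and quadratic units \cite{DF,McM}. Lo Bianco \cite{LB} obtained restrictions for threefolds. Dang and Herrig \cite{DH} raised the realization question for abelian varieties. They realized the square of each Salem number on a simple abelian variety and classified the dynamical degrees of simple abelian varieties up to dimension four; see also \cite{Sug}.

We put no bound on the dimension. Since iterates and products multiply the entropy by integers, we say that a number $\beta>1$ is \emph{realized} by $f$ if $\htop(f)$ is a positive rational multiple of $\log\beta$. A number realized by an automorphism is a \emph{bi-Perron unit}: an algebraic unit whose conjugates $u$ all satisfy $\beta^{-1}\leq|u|\leq\beta$. We know of no other restriction in the literature that holds in all dimensions.

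In other parts of dynamics the obvious condition on the conjugates is the only one. Lind \cite{Lin} proved this for subshifts of finite type and Thurston \cite{Thu} for postcritically finite interval maps. Fried \cite{Fri} asked whether every bi-Perron unit has a power that is a pseudo-Anosov stretch factor; see \cite{LP}. The holomorphic version of Fried's question turns out to have a positive answer for generic units and a negative answer in general. The obstruction comes from our first result, in which $E$ is any elliptic curve.

\begin{thma}
Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold of dimension $n$.
\begin{enumerate}
\item[(i)] If $\exp\htop(f)$ is totally real, then some iterate of $f$ has the same entropy as a surjective endomorphism of $E^n$.
\item[(ii)] If all $\lambda_k(f)$ are totally real, then $f^4$ has the same dynamical degrees as a surjective endomorphism of $E^n$.
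\end{enumerate}
If $f$ is an automorphism, these endomorphisms can be taken to be automorphisms.
\end{thma}

No projectivity, hyperbolicity or hypothesis on the canonical class is needed.

On a complex torus the entropy is a logarithmic Mahler measure. The problem of recognizing Mahler measures goes back to Adler and Marcus \cite{AM}. Boyd \cite{Boy} found Perron units that are not measures, and Dixon and Dubickas \cite{DD} showed that for a single unit the question is a finite computation. Kenyon \cite{Ken} asked which bi-Perron units are Mahler measures. Our second result answers this up to powers.

Let $\beta>1$ be a unit of degree $d$. Denote by $\Omega$ its set of conjugates and by $G$ the Galois group of its minimal polynomial. The vector $w=(\log|u|)_{u\in\Omega}$ lies in the space $\R^\Omega_0$ of vectors with sum zero. Let
\[
\CC=\text{the convex cone spanned by }\{\one_S-\one_{gS}\ :\ S\subset\Omega,\ g\in G,\ \beta\in S,\ \beta\notin gS\}.
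\]
We say that $\beta$ has \emph{independent conjugates} if a relation $\prod_u u^{a(u)}=1$ with $a\in\Z^\Omega$ forces $a$ to be constant.

\begin{thmb}
Let $\beta>1$ be a unit of degree $d$.
\begin{enumerate}
\item[(i)] If $\beta$ is realized on a complex torus, then $w\in\CC$. If $w$ is interior to $\CC$ in $\R_0^\Omega$, then $\beta$ is realized by an automorphism of an abelian variety. When $\beta$ has independent conjugates, $w$ is never on the boundary of $\CC$.
\item[(ii)] If $\beta$ is bi-Perron, and $d\leq4$ or $G$ contains the alternating group $A_d$, then $\beta$ is realized by an automorphism of an abelian variety.
\end{enumerate}
\end{thmb}

Theorem \ref{criterion} gives a necessary and sufficient condition for every unit, boundary cases included. Together, Theorems A and B yield a classification valid in all dimensions.

\begin{thmc}
Let $\beta>1$ be a unit of degree $d$.
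\begin{enumerate}
\item[(i)] Suppose that $\beta$ is totally real, or $d\leq5$, or $G\supset A_d$. Then $\beta$ is realized by an automorphism of a compact K\"ahler manifold if and only if it is realized by an automorphism of an abelian variety.
\item[(ii)] If $d\leq5$ or $G\supset A_d$, the units so realized are exactly those listed in Table \ref{table}.
\item[(iii)] The largest root $5.1476\ldots$ of
\[
x^5-3x^4-14x^3+15x^2+x-1
\]
is a bi-Perron unit that is realized by no surjective holomorphic self-map of any compact K\"ahler manifold.
\end{enumerate}
\end{thmc}

The difficulty in Theorem A is that Galois conjugation does not respect the K\"ahler cone. We use instead the larger cone on which the Hodge--Riemann relations hold. It is convex, and it is preserved by connected groups of automorphisms of the cohomology ring with its Hodge structure. On this cone the norm of multiplication by any class is monotone. This bounds every eigenvalue of $f^*$ in terms of the $n$ ratios $\lambda_i/\lambda_{i-1}$, in a form that survives Galois conjugation (Theorem \ref{additive}).

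One case of the general problem is left open. We do not decide whether a bi-Perron unit that is not totally real, and is not realized on an abelian variety, can be realized on some other K\"ahler manifold. Also, unlike those of \cite{DH}, the abelian varieties we construct are not simple.

\section{Entropy and algebraic units}

\subsection{Dynamical degrees}

For $f$ as above, $f^*$ is an automorphism of the ring ${\rm H}^*(X,\Q)$ and its eigenvalues are algebraic integers. By \cite{Gro,Yom}, its spectral radius is $\exp\htop(f)$. We call
\[
\mu_i=\lambda_i(f)/\lambda_{i-1}(f),\qquad 1\leq i\leq n,
\]
the \emph{multipliers} of $f$. In the projective case, Xie \cite{Xie} proved that they are eigenvalues of $f^*$ on the N\'eron--Severi space.

\begin{lem}\label{biperron}
A number realized by an automorphism is a bi-Perron unit.
\end{lem}

\begin{proof}
The property is stable under positive rational powers, so let $\beta=\exp\htop(f)$. The eigenvalues of $f^*$ are units. They form a Galois-stable set, which is closed under inversion by Poincar\'e duality. Their moduli therefore lie in $[\beta^{-1},\beta]$. Since $\beta^2=\gamma\bar\gamma$ for some eigenvalue $\gamma$, each conjugate of $\beta^2$ is a product of two eigenvalues.
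\end{proof}

\subsection{Tori and Mahler measures}\label{tori}

The Mahler measure $M(P)$ of a monic polynomial $P\in\Z[x]$ is the product of the moduli of its roots outside the unit circle. We allow $P$ to be reducible. The cohomology of a complex torus is the exterior algebra on ${\rm H}^1$. Hence a surjective self-map of a torus has entropy $\log M(P)$, where $P$ is its characteristic polynomial on ${\rm H}^1$.

Conversely, let $P$ be monic of degree $N$ with $P(0)\neq0$. Its companion matrix defines a surjective endomorphism $g_P$ of $E^N$, which is an automorphism when $P(0)=\pm1$. The multipliers of $g_P$ are the squared moduli of the roots of $P$, and
\begin{equation}\label{companion}
\htop(g_P)=2\log M(P).
\end{equation}

\section{Construction of automorphisms with a given entropy}

Fix a unit $\beta>1$, and let $\mathbb L\subset\C$ be its splitting field. The group $G$, which contains complex conjugation, acts on the set $\cS$ of non-empty proper subsets of $\Omega$. Let $\FF$ be the space of functions $F\colon\cS\to\R$ that satisfy $F(\bar S)=F(S)$ and have sum zero on each $G$-orbit. For any function $F$ on $\cS$ put
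\[
z(F)=\sum_{S\in\cS}F(S)\one_S\in\R^\Omega .
\]

\begin{thm}\label{criterion}
The following conditions are equivalent.
\begin{enumerate}
\item[(a)] $\beta$ is realized by an automorphism of an abelian variety.
\item[(b)] $\beta$ is realized by a surjective holomorphic self-map of a complex torus.
\item[(c)] Some positive power of $\beta$ is the Mahler measure of a monic polynomial in $\Z[x]$.
\item[(d)] There is $F\in\FF$ such that
\begin{enumerate}
\item[(F1)] $z(F)=w$;
\item[(F2)] $F(S)\geq0$ if $\beta\in S$, and $F(S)\leq0$ if $\beta\notin S$;
\item[(F3)] if $F(S)=0$, then $F(gS)+F(g\bar S)=0$ for all $g\in G$.
\end{enumerate}
\end{enumerate}
\end{thm}

The construction has three steps.
\begin{enumerate}
\item We consider Galois-equivariant families of units $\alpha_S$ indexed by $\cS$.
\item By Dirichlet's theorem we choose a family with $\log|\alpha_S|$ nearly proportional to $F(S)$ and with $\prod_{S\ni\beta}|\alpha_S|$ exactly a power of $\beta$.
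\item We take the companion matrix of $\prod_S(x-\alpha_S)$.
\end{enumerate}
Indexing roots by sets of conjugates is in the spirit of the reduction in \cite{DD}.

\subsection{Families of units}

Let $\Gamma$ be the group of families $(\alpha_S)_{S\in\cS}$ of units of $\mathbb L$ with $\alpha_{gS}=g(\alpha_S)$ for all $g\in G$. Put $\Log\alpha=(\log|\alpha_S|)_S$.

\begin{lem}\label{lattice}
The group $\Log\Gamma$ is a full lattice in $\FF$. Its image under $z$ is discrete and contains $w$.
\end{lem}

\begin{proof}
On the orbit of $S$, an equivariant family is the same as a unit in the fixed field of the stabilizer of $S$. The complex embeddings of that field correspond to the points of the orbit. So the first claim is Dirichlet's unit theorem. The vector $z(\Log\alpha)$ is the logarithmic embedding of the unit $\prod_{S\ni\beta}\alpha_S$ of $\Q(\beta)$, which gives discreteness. We obtain $w$ by taking $\alpha_{\{u\}}=u$ and all other $\alpha_S$ equal to $1$.
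\end{proof}

A real linear map that sends a full lattice onto a discrete group is defined over $\Q$ with respect to these two groups. In particular, its kernel is spanned by lattice points.

\subsection{Proof of Theorem \ref{criterion} and of Theorem B (i)}

\begin{proof}[Proof of Theorem \ref{criterion}]
The implications (a)$\Rightarrow$(b)$\Rightarrow$(c) follow from \S\ref{tori}.

\smallskip
(c)$\Rightarrow$(d). Let $M(P)=\beta^k$. Let $R$ be the disjoint union of the sets of roots of the irreducible factors of $P$, counted with multiplicity. The absolute Galois group acts on $R$. The product of the set $R_\beta$ of roots outside the unit circle is $\pm\beta^k$.

If $g$ fixes $\beta$, then $gR_\beta$ has the same cardinality and the same product as $R_\beta$. Every other subset of that cardinality has a product of smaller modulus, so $gR_\beta=R_\beta$. We may thus define $R_{g\beta}=gR_\beta$ for all $g$. For $r\in R$ and $S\subset\Omega$ set
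\[
S_r=\{u\in\Omega: r\in R_u\},\qquad \alpha_S=\prod_{r:\,S_r=S}r .
\]
Then $\alpha_{gS}=g(\alpha_S)$ and $\prod_{S\ni u}\alpha_S=\pm u^k$ for each $u\in\Omega$. Hence $\alpha_S$ is a unit of $\mathbb L$ whenever $S\neq\emptyset$. The unit $\alpha_\Omega$ is rational, so it equals $\pm1$.

It follows that $F=\frac1k\Log\alpha$ lies in $\FF$ and satisfies (F1). Condition (F2) holds because $\beta\in S_r$ exactly when $|r|>1$. If $F(S)=0$, then $\alpha_S\alpha_{\bar S}=1$, and applying $g$ gives (F3).

\smallskip
(d)$\Rightarrow$(a). Let $\cS_0$ be the zero set of $F$, and put
\[
\FF_0=\{F'\in\FF: F'(gS)+F'(g\bar S)=0\text{ for all }S\in\cS_0,\ g\in G\}.
\]
The linear map defining $\FF_0$ sends $\Log\alpha$ to the logarithmic embeddings of the units $\alpha_S\alpha_{\bar S}$ of $\mathbb L$. So $\FF_0$ is rational with respect to $\Log\Gamma$. By Lemma \ref{lattice}, the affine space $\FF_0\cap z^{-1}(w)$ is rational too, and it contains $F$.

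Choose a rational point $F'$ of this space close to $F$. It vanishes on $\cS_0$ and has the sign of $F$ elsewhere. Write $kF'=\Log\alpha$ with $k\geq1$ and $\alpha\in\Gamma$. The polynomial $P=\prod_{S\in\cS}(x-\alpha_S)$ lies in $\Z[x]$, has $P(0)=\pm1$, and satisfies
\[
M(P)=\prod_{S\ni\beta}|\alpha_S|=\beta^k .
\]
By \eqref{companion}, the automorphism $g_P$ realizes $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem B (i)]
Consider the cone of functions on $\cS$ that satisfy (F2) and have sum zero on each orbit. It is spanned by the differences $\delta_S-\delta_{gS}$ with $\beta\in S$ and $\beta\notin gS$, so $z$ maps it onto $\CC$. With Theorem \ref{criterion}, this proves the first assertion.

Each orbit has members that contain $\beta$ and members that do not. So the relative interior of this cone consists of its nowhere vanishing elements. The cone $\CC$ spans $\R^\Omega_0$, as one sees from singletons. If $w$ is interior to $\CC$, then $w=z(F)$ for such a nowhere vanishing $F$. Averaging $F(S)$ with $F(\bar S)$ gives an element of $\FF$ that satisfies (F1) and (F2), and for which (F3) is vacuous.

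Finally, suppose that $w$ is on the boundary of the rational polyhedral cone $\CC$. There is $a\in\Z^\Omega$ with $a\cdot w=0$ and $a\cdot x>0$ on the interior of $\CC$. As $\CC$ is stable under complex conjugation, $a'(u)=a(u)+a(\bar u)$ has the same two properties. In particular $a'$ is not constant, while $\prod u^{a'(u)}=\prod|u|^{2a(u)}=1$.
\end{proof}

\subsection{Generic units}

Let $\BB=\{x\in\R^\Omega_0:|x(u)|\leq x(\beta)\text{ for all }u\}$. Then $\CC\subset\BB$, and $\beta$ is bi-Perron exactly when $w\in\BB$.

\begin{lem}\label{vertices}
The cone $\BB$ is spanned by the vectors $\one_S-\one_{S'}$, where $S\ni\beta$ and $S'$ are disjoint sets of size $\lfloor d/2\rfloor$. Hence $\CC=\BB$ if any two such sets lie in the same $G$-orbit.
\end{lem}

\begin{proof}
The slice $x(\beta)=1$ of $\BB$ is the intersection of the cube $[-1,1]^{d-1}$ with the hyperplane where the coordinates sum to $-1$. At a vertex, all coordinates but at most one are $\pm1$. The remaining one is then an integer.
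\end{proof}

\begin{lem}\label{independent}
If $d$ is prime or $G$ is doubly transitive, then $\beta$ has independent conjugates.
\end{lem}

\begin{proof}
The relations span a proper $G$-submodule of $\Q^\Omega$ that contains the constants. In both cases the quotient of $\Q^\Omega$ by the constants is irreducible.
\end{proof}

\begin{prop}\label{generic}
A bi-Perron unit $\beta$ is realized by an automorphism of an abelian variety in each of the following cases:
\begin{enumerate}
\item[(i)] $G\supset A_d$;
\item[(ii)] some $\iota\in G$ satisfies $\iota(u)=\pm u^{-1}$ for all $u\in\Omega$, and $|u|<\beta$ for all $u\neq\beta$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (i) follows from the two lemmas and Theorem B (i).

In case (ii), $-\beta\notin\Omega$, and so $-u\notin\Omega$ for all $u\in\Omega$. Thus $\iota(u)$ is the only conjugate among $\pm u^{-1}$, and $\iota$ is a central involution without fixed points. The family $\mathcal T$ of sets with one element from each pair $\{u,\iota u\}$ is therefore $G$-stable.

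The vectors $x\in\BB$ with $x\circ\iota=-x$ and $x(\beta)=1$ form a cube. Its vertices are the $\one_S-\one_{\iota S}$ with $\beta\in S\in\mathcal T$, and $w/\log\beta$ lies in its relative interior. So $w=\sum a_S(\one_S-\one_{\iota S})$ with all $a_S>0$, and by averaging we may assume $a_{\bar S}=a_S$. Put $F(S)=a_S$, $F(\iota S)=-a_S$, and $F=0$ outside $\mathcal T$. This function satisfies Theorem \ref{criterion} (d).
\end{proof}

In a fixed generic field, no power is needed once the bi-Perron inequalities hold with a fixed margin.

\begin{prop}
Let $K\subset\R$ be a number field of degree $d\geq3$ whose Galois closure has group $A_d$ or $S_d$. There is $C>1$ such that every unit $\beta>1$ of $K$ with
\[
C\beta^{-1}\leq|\sigma\beta|\leq C^{-1}\beta\qquad\text{for all embeddings }\sigma\neq{\rm id}
\]
is itself a Mahler measure. Moreover, $2\log\beta$ is the entropy of an automorphism of an abelian variety.
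\end{prop}

\begin{proof}
Such a $\beta$ generates $K$. Identify $\Omega$ with the set of embeddings, so that $\Gamma$, $\FF$ and $z$ depend only on $K$. By Lemma \ref{lattice} there is $\rho>0$, independent of $\beta$, such that each point of $\FF\cap z^{-1}(w)$ lies within distance $\rho$ of $\Log\Gamma\cap z^{-1}(w)$ in the supremum norm.

Fix $F_0\in\FF$ satisfying (F2) and $|F_0|\geq\rho$. For large $C$ we have $w-z(F_0)\in\BB=\CC$. So $w=z(F)$ for some $F\in\FF$ satisfying (F2) and $|F|\geq\rho$. A nearby lattice point $\Log\alpha$ satisfies (F1) and (F2). Then $P=\prod(x-\alpha_S)$ has $M(P)=\beta$, and we take $g_P$.
\end{proof}

\section{Classification of units of low degree}

In this section we prove that Table \ref{table} is correct for abelian varieties. The passage to K\"ahler manifolds is made in \S\ref{proofs}.

\begin{table}[ht]
\centering
\renewcommand*\arraystretch{1.25}
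\begin{tabular}{|c|c|c|}
\hline
\textbf{degree} & \textbf{Galois group} & \textbf{realized units}\\
\hline
$2,3,4$ & any & all bi-Perron units\\
\hline
$5$ & of order at least $20$ & all bi-Perron units\\
\hline
$5$ & dihedral, $\beta$ not totally real & all bi-Perron units\\
\hline
$5$ & cyclic or dihedral, $\beta$ totally real & bi-Perron units satisfying \eqref{quintic}\\
\hline
any $d$ & $A_d$ or $S_d$ & all bi-Perron units\\
\hline
\end{tabular}
\caption{Units realized by automorphisms}\label{table}
\end{table}

\subsection{Degree at most four}

\begin{proof}[Proof of Theorem B (ii)]
By Proposition \ref{generic} (i), only $d=4$ remains. A transitive group of degree four contains a $4$-cycle or the normal Klein four-group. So it maps each two-element set to its complement, and $\CC=\BB$ by Lemma \ref{vertices}. By Theorem B (i), we may assume that $w$ is on the boundary of $\BB$.

Order the conjugates so that $\beta\geq|u_2|\geq|u_3|\geq|u_4|$. If $|u_2|=\beta$ or $|u_2|\leq1$, the minimal polynomial of $\beta$ has measure $\beta^2$ or $\beta$, and Theorem \ref{criterion} applies. Otherwise $|u_4|=\beta^{-1}$, and the four moduli are distinct. Then all conjugates are real, $u_4=\pm\beta^{-1}$ and $u_3=\pm u_2^{-1}$. The transitive group $G$ preserves the partition $\{\beta,u_4\},\{u_2,u_3\}$, so it contains $(\beta\,u_4)(u_2\,u_3)$. We conclude by Proposition \ref{generic} (ii).
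\end{proof}

\subsection{Degree five}

By Lemma \ref{independent} and Theorem B (i), a quintic unit is realized on an abelian variety exactly when $w\in\CC$. A transitive group of degree five is cyclic, dihedral or doubly transitive. In the last case $\CC=\BB$.

\begin{prop}\label{five}
Suppose that $d=5$ and $G$ is cyclic or dihedral. Number the conjugates $\beta_j$, $j\in\Z/5$, so that $\beta_0=\beta$ and $j\mapsto j+1$ belongs to $G$. Then $w\in\CC$ if and only if $\beta$ is bi-Perron and
\begin{equation}\label{quintic}
|\beta_j|\leq\beta^2\,|\beta_{2j}\,\beta_{-j}|\qquad\text{for }j=1,2,3,4 .
\end{equation}
If $\beta$ is bi-Perron and not totally real, these inequalities always hold.
\end{prop}

\begin{proof}
We work in the slice $x_0=1$, with coordinates $(x_1,\dots,x_4)$. There $\BB$ is a simple three-dimensional polytope whose twelve vertices are the permutations of $(1,0,-1,-1)$. The group $G$ has two orbits on pairs: the sides and the diagonals of the pentagon. Eight vertices $\one_S-\one_{S'}$ have $S$ and $S'$ of the same type, and so belong to $\CC$. The other four are
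\[
v_j=\one_{\{0,j\}}-\one_{\{2j,-j\}},\qquad j\neq0.
\]
These are not among the generators of $\CC$. Indeed, in any expression $v_j=\one_S-\one_{S'}$, either $S$ and $S'$ or their complements are a side and a diagonal.

Let $\phi_j(x)=x_j-x_{2j}-x_{-j}$. On the integer points of the slice of $\BB$ we have $\phi_j\leq2$, except that $\phi_j(v_j)=3$. Hence $\phi_j\leq2$ on the slice of $\CC$.

The neighbours of $v_1=(1,-1,0,-1)$ are
\[
(1,-1,-1,0),\qquad(1,0,-1,-1),\qquad(0,-1,1,-1).
\]
They are among the eight vertices in $\CC$, and they lie on the plane $\phi_1=2$. The same holds for each $v_j$, after multiplying indices by $j$. So each cut $\phi_j\leq2$ removes $v_j$ and creates no new vertex. After the four cuts we are left with the convex hull of the eight vertices. Thus $\CC$ is defined in $\BB$ by $\phi_j(x)\leq2x_0$, which for $x=w$ is \eqref{quintic}.

If $\beta$ is not totally real, complex conjugation acts as $j\mapsto-j$. Then \eqref{quintic} reads $|\beta_{2j}|\geq\beta^{-2}$.
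\end{proof}

\begin{ex}\label{example}
Put $\eta_j=2\cos(2^{j+1}\pi/11)$ for $j\in\Z/5$. These are conjugate units in a real cyclic quintic field, and $j\mapsto j+1$ generates its Galois group. The units $\beta_j=\eta_j\,\eta_{j+1}\,\eta_{j+4}^2$ are the roots of $x^5-3x^4-14x^3+15x^2+x-1$, with
\[
(\beta_0,\dots,\beta_4)\approx(5.1477,\ -3.0804,\ 0.2573,\ 0.9369,\ -0.2616).
\]
Since $\beta_0^{-1}<0.2$, the unit $\beta_0$ is bi-Perron. But $\beta_0^2|\beta_2\beta_4|<1.8<|\beta_1|$, so \eqref{quintic} fails. Hence $\beta_0$ is realized on no complex torus.
\end{ex}

\begin{rem}
Theorem 6.1 of \cite{Ken} states that no power of the quartic bi-Perron unit $\beta=1+\sqrt2+\sqrt{2+\sqrt2}$ is a Mahler measure. That statement has to be restricted to irreducible polynomials. The Galois group is cyclic, and in cyclic order
\[
(\log|\beta_j|)_{j\in\Z/4}\approx(1.4497,\ -1.0465,\ -0.5684,\ 0.1652).
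\]
The conjugates of $\beta_0^3\beta_1^2$ outside the unit circle are itself and $\beta_3^3\beta_0^2$. The only such conjugate of $\beta_0^6\beta_1^{-2}\beta_3^{-3}$ is itself. The product of the two minimal polynomials therefore has measure $\beta^{11}$, in agreement with Theorem B (ii).
\end{rem}

\section{Results for compact K\"ahler manifolds}

Let $f$ be a surjective holomorphic self-map of a compact K\"ahler manifold $X$ of dimension $n$. Let $\Sigma_k$ be the set of eigenvalues of $f^*$ on ${\rm H}^{2k}(X,\C)$. Theorem A rests on the following statement.

\begin{thm}\label{additive}
Each multiplier $\mu_i$ is the modulus of an element of $\Sigma_1$. For every additive map $m\colon\R\to\R$, not necessarily continuous, and every $k$,
\[
\max_{\gamma\in\Sigma_k}m(\log|\gamma|)=\max_{|I|=k}\ \sum_{i\in I}m(\log\mu_i).
\]
\end{thm}

For $m={\rm id}$ the formula is the usual description of $\lambda_k(f)$. The discontinuous maps $m$ are the ones that detect Galois conjugates.

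\subsection{The Hodge--Riemann cone}

Let $H=\bigoplus_k H^{2k}$ be the even complex cohomology of $X$, and let $V={\rm H}^{1,1}(X,\R)$. We identify a class with the operator of multiplication by it. Consider the open set of $L\in V$ for which all the maps
\[
L^{n-2k}\colon H^{2k}\longrightarrow H^{2n-2k},\qquad 2k\leq n,
\]
are bijective. Let $\K$ be its connected component containing the K\"ahler cone. It is an open cone.

For $\alpha$ of type $(p,q)$ put $Q(\alpha,\alpha')=(-1)^q\int\alpha\,\overline{\alpha'}$. Every $x\in V$ is skew for $Q$. The Hodge--Riemann relations say that $Q(\alpha,L^{n-p-q}\alpha)>0$ for each non-zero primitive $\alpha\in H$ of type $(p,q)$. They hold for all $L\in\K$, because these Hermitian forms vary continuously and remain non-degenerate on $\K$.

Let $Y$ act on $H^{2k}$ by $2k-n$. Each $L\in\K$ belongs to a unique $\mathfrak{sl}_2$-triple $(L,Y,\Lambda)$, and $\Lambda$ depends smoothly on $L$. The Weyl element $J=e^Le^{-\Lambda}e^L$ satisfies
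\[
J\,\frac{L^j\alpha}{j!}=(-1)^j\frac{L^{r-j}\alpha}{(r-j)!}\qquad\text{for primitive }\alpha\in H^{n-r}.
\]
So $J^2=(-1)^n$, and
\[
\langle\alpha,\alpha'\rangle_L=Q(\alpha,J\alpha')
\]
is a positive definite Hermitian product, the Hodge metric. We write $A^*$ for the adjoint of $A\in{\rm End}(H)$ and give ${\rm End}(H)$ the product $\langle A,B\rangle=\tr(AB^*)$.

\begin{lem}\label{derivatives}
Let $L\in\K$ and $x\in V$, and put $D=\frac12[x,\Lambda]$. Let a prime denote differentiation along $s\mapsto L+sx$. Then $D$ is self-adjoint, and for fixed $A,B\in{\rm End}(H)$,
\[
[D,L]=x,\qquad D'=-\tfrac12[x,x^*],\qquad\langle A,B\rangle'=-2\langle[D,A],B\rangle .
\]
\end{lem}

\begin{proof}
We have $[L,x]=0$ and $[Y,x]=2x$. So there is a morphism of $\mathfrak{sl}_2$-modules from the adjoint representation to ${\rm End}(H)$ that sends $L$ to $x$. It sends $Y$ to $2D$, and $\Lambda$ to some operator $y$. Transporting the relations of the adjoint representation gives
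\[
[D,L]=x,\qquad[D,\Lambda]=-y,\qquad JxJ^{-1}=-y,\qquad JDJ^{-1}=-D .
\]
Since $x$ is skew for $Q$ and $J^2$ is scalar, $x^*=-J^{-1}xJ=y$.

Differentiating $[L,\Lambda]=Y$ gives $[L,\Lambda']=-[x,\Lambda]$. The operator $[D,\Lambda]$ solves the same equation, and ${\rm ad}\,L$ is injective on operators of degree $-2$. Hence $\Lambda'=[D,\Lambda]=-x^*$, which gives the formula for $D'$.

As $L'=[D,L]$ and $J$ is a polynomial in $L$ and $\Lambda$, we get $J'=[D,J]=-2JD$. Therefore $\langle\alpha,\alpha'\rangle'=-2\langle\alpha,D\alpha'\rangle$. It follows that $D$ is self-adjoint and $(B^*)'=2[D,B^*]$. This gives the last formula.
\end{proof}

The next fact appears in \cite{LS} and \cite{LZ}. It follows quickly from Lemma \ref{derivatives}, so we include a proof.

\begin{prop}\label{convex}
The cone $\K$ is convex.
\end{prop}

\begin{proof}
Using fixed bases, define on $\K$ the function
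\[
\Delta(L)=\sum_{2k<n}(n-2k)\log\big|\det(L^{n-2k}\colon H^{2k}\to H^{2n-2k})\big| .
\]
It tends to $-\infty$ at every boundary point of $\K$. From $(L^r)'=[D,L^r]$ we get $\Delta'=\tr(YD)$, and so
\[
\Delta''=-\tfrac12\tr(Y[x,x^*])=-\tr(xx^*)\leq0 .
\]
On a segment contained in $\K$, the function $\Delta$ is thus bounded below by the smaller of its values at the ends. Hence the set of pairs in $\K\times\K$ whose segment lies in $\K$ is closed. It is also open and non-empty, so it is all of $\K\times\K$.
\end{proof}

Let $\|\alpha\|_L=\tr(\alpha\alpha^*)^{1/2}$ be the norm of \emph{multiplication} by $\alpha\in H$. The computation below is a form of the plurisubharmonicity of Hodge norms of flat sections, as used in \cite{Sch}.

\begin{prop}\label{monotone}
For $\alpha,\alpha'\in H$ and $L,M\in\K$ we have
\[
\|\alpha\|_{L+M}\leq\|\alpha\|_L\qquad\text{and}\qquad\Big|\int\alpha\alpha'\Big|\leq\|\alpha\|_L\,\|\alpha'\|_L\int\frac{L^n}{n!}.
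\]
\end{prop}

\begin{proof}
Operators of different degrees are orthogonal, so for the first inequality we may take $\alpha\in H^{2k}$. Put $\psi(L)=\|\alpha\|_L^2$. Since $[x,\alpha]=0$, we have $[[x,x^*],\alpha]=[x,[x^*,\alpha]]$. Lemma \ref{derivatives} then gives $\psi'=-2\langle[D,\alpha],\alpha\rangle$ and
\[
\psi''=4\,\big\|[D,\alpha]\big\|^2+\big\|[x^*,\alpha]\big\|^2\geq0 .
\]
So $\psi$ is convex on $\K$. Taking $x=L$, for which $D=Y/2$, shows that $\psi$ is homogeneous of degree $-2k$. For $0<\varepsilon<1$ it follows that
\[
\psi(L+M)\leq(1-\varepsilon)^{1+2k}\psi(L)+\varepsilon^{1+2k}\psi(M).
\]
Let $\varepsilon\to0$.

For the second inequality, note that $\int\alpha\alpha'=\pm\langle\alpha\alpha'\cdot1,J^{-1}1\rangle_L$. Both $1$ and $J^{-1}1=\pm L^n/n!$ have squared length $\int L^n/n!$. It remains to apply the Cauchy--Schwarz inequality.
\end{proof}

\subsection{A volume estimate}

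We use Cattani's mixed hard Lefschetz theorem and mixed Hodge--Riemann relations \cite[\S4]{Cat}. They hold for every polarized Hodge--Lefschetz module, with factors taken from any convex cone of Lefschetz operators that contains a polarizing one. By Proposition \ref{convex}, they apply to $\bigoplus{\rm H}^{k,k}(X,\R)$ and $\K$. We need only these two consequences, for $L_1,\dots,L_n\in\K$ and $x\in V$:
\begin{equation}\label{mixed}
\int L_1\cdots L_n>0,\qquad\qquad\int xL_1\cdots L_{n-1}=0\ \Longrightarrow\ \int x^2L_1\cdots L_{n-2}\leq0 .
\end{equation}

Call a symmetric $r$-linear form $\Phi$ on $V$ \emph{positive} if it is non-zero and is a limit of forms
\[
(x_1,\dots,x_r)\longmapsto\int L_1\cdots L_{n-r}\,x_1\cdots x_r,\qquad L_i\in\K .
\]
Such a form is non-negative on $\K^r$. Being multilinear and non-zero, it is strictly positive on this open set. The next lemma is a reverse Khovanskii--Teissier inequality; compare \cite{LX,HX}.

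\begin{lem}\label{reverse}
If $\Phi$ is a positive $r$-linear form with $r\geq1$, and $A,B,C\in\K$, then
\[
\Phi(A^r)\,\Phi(C,B^{r-1})\leq2^{r-1}\,\Phi(C,A^{r-1})\,\Phi(A,B^{r-1}).
\]
\end{lem}

\begin{proof}
By continuity we may assume that $\Phi$ is given by a product of elements of $\K$. For $0\leq j\leq r-2$ put $q(x,y)=\Phi(x,y,A^{r-2-j},B^j)$. By \eqref{mixed}, $q$ is negative semi-definite on the orthogonal complement of $A$.

Write $B=bA+B_0$ and $C=cA+C_0$ with $B_0,C_0$ in that complement, so that $b,c>0$. Since $q(B,B)$ and $q(C,C)$ are positive, Cauchy--Schwarz gives $|q(B_0,C_0)|\leq bc\,q(A,A)$. Hence
\[
q(A,A)\,q(B,C)\leq2\,q(A,B)\,q(A,C).
\]
This says that the ratios $\rho_j=\Phi(C,A^{r-1-j},B^j)/\Phi(A^{r-j},B^j)$ satisfy $\rho_{j+1}\leq2\rho_j$. So $\rho_{r-1}\leq2^{r-1}\rho_0$.
\end{proof}

For $t\in\R$, let $H_t\subset H$ be the sum of the generalized eigenspaces of $f^*$ for eigenvalues of modulus $e^t$. These spaces are defined over $\R$ and are compatible with the Hodge decomposition. They satisfy $H_tH_{t'}\subset H_{t+t'}$.

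Given an additive map $m$ and $s\in\R$, let $a_{m,s}$ act on $H_t\cap H^{2k}$ by $e^{m(t)+ks}$. This is a real automorphism of the bigraded ring $H$, and it multiplies $\int$ by a positive constant. It preserves the hard Lefschetz property and is joined to the identity by the path $a_{\tau m,\tau s}$. Therefore
\begin{equation}\label{equivariance}
a_{m,s}\K=\K,\qquad\|a_{m,s}\alpha\|_{a_{m,s}L}=\|\alpha\|_L .
\end{equation}
From now on, fix a K\"ahler class $L$ and write $L=\sum_tL_t$ with $L_t\in V\cap H_t$.

The proof of the next proposition is modelled on the quasi-nef sequences of \cite{DS,Zha}.

\begin{prop}\label{volume}
There are $t_1,\dots,t_n\in\R$ and $C_0>0$ such that $L_{t_1}\cdots L_{t_n}\neq0$ and
\[
\int A^n\leq C_0\,x_{t_1}\cdots x_{t_n}\qquad\text{whenever }A=\sum_tx_tL_t\in\K\text{ with all }x_t>0 .
\]
\end{prop}

\begin{proof}
Put $L(\tau)=\sum_te^{\tau t}L_t$. It lies in $\K$ by \eqref{equivariance}. We choose the $t_i$ inductively so that the forms
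\[
\Phi_k(y_1,\dots,y_{n-k})=\int L_{t_1}\cdots L_{t_k}\,y_1\cdots y_{n-k}
\]
are positive. This holds for $k=0$.

Suppose it holds for some $k<n$, and put $r=n-k$. Let $t=t_{k+1}$ be the largest number for which the form $\Phi_k(L_t,\cdot)$ is non-zero. It exists because $\Phi_k(L^r)>0$. Then
\[
\Phi_{k+1}=\lim_{\tau\to\infty}\Phi_k\big(e^{-\tau t}L(\tau),\,\cdot\,\big),
\]
so $\Phi_{k+1}$ is positive. Taking $C=e^{-\tau t}L(\tau)$ in Lemma \ref{reverse} and passing to the limit, we obtain for every $B\in\K$
\[
\Phi_k(A^r)\leq2^{r-1}\,\Phi_{k+1}(A^{r-1})\,\frac{\Phi_k(A,B^{r-1})}{\Phi_k(L_t,B^{r-1})} .
\]

Now take $B=L(-\tau)$. The top cohomology lies in $H_\delta$, where $\delta=\log\deg f$. Hence for all $t'$,
\[
\Phi_k(L_{t'},B^{r-1})=e^{-\tau(\delta-t_1-\dots-t_k-t')}\,\Phi_k(L_{t'},L^{r-1}).
\]
This vanishes for $t'>t$ and is positive for $t'=t$. So the fraction above tends to $x_t$ as $\tau\to\infty$. We get $\Phi_k(A^r)\leq2^{r-1}x_{t_{k+1}}\Phi_{k+1}(A^{r-1})$, and the proposition follows by combining these inequalities.
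\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Take a non-zero $\alpha\in H_t\cap H^{2k}$, and choose $\alpha'$ with $\int\alpha\alpha'=1$. Let $a=a_{\tau m,\tau s}$ with $\tau>0$. By \eqref{equivariance} and Proposition \ref{convex}, the class
\[
A=L+aL=\sum_{t'}\big(1+e^{\tau(m(t')+s)}\big)L_{t'}
\]
lies in $\K$. Proposition \ref{monotone} and \eqref{equivariance} give
\[
\|\alpha'\|_A\leq\|\alpha'\|_L,\qquad\|\alpha\|_A\leq\|\alpha\|_{aL}=e^{-\tau(m(t)+ks)}\|\alpha\|_L .
\]
Insert these bounds and Proposition \ref{volume} into $1\leq\|\alpha\|_A\|\alpha'\|_A\int A^n/n!$. With a constant $C_1$ independent of $\tau$, we find
\[
e^{\tau(m(t)+ks)}\leq C_1\prod_{i=1}^n\big(1+e^{\tau(m(t_i)+s)}\big).
\]
Letting $\tau\to\infty$ gives $m(t)+ks\leq\sum_i\max(m(t_i)+s,0)$. For $k\geq1$, take $-s$ to be the $k$-th largest of the $m(t_i)$. This yields
\[
m(t)\leq\max_{|I|=k}\sum_{i\in I}m(t_i),
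\]
which is also trivially true for $k=0$.

Conversely, for $|I|=k$ the product $\prod_{i\in I}L_{t_i}$ is a non-zero class of type $(k,k)$ in $H_t$, where $t=\sum_{i\in I}t_i$. So the bound is attained, and it is attained on ${\rm H}^{k,k}(X)$. For $m={\rm id}$ this shows that $\log\lambda_k(f)$ is the sum of the $k$ largest $t_i$. Hence the $t_i$ are the numbers $\log\mu_i$, up to order.
\end{proof}

\subsection{Proof of Theorems A and C}\label{proofs}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{additive}, the $\mu_i$ are algebraic integers. Let $\mathbb L\subset\C$ now be a finite Galois extension of $\Q$ containing them and all the $\Sigma_k$, and let $G$ be its Galois group. Let $N$ be the normal subgroup generated by complex conjugation. Its fixed field is the maximal totally real subfield of $\mathbb L$. For $x\in\mathbb L^\times$ and $g\in G$ put
\[
\nu(x)=\prod_{\sigma\in N}\sigma x,\qquad\ell_g(x)=\log|g\,\nu(x)|=\log|\nu(gx)| .
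\]

The homomorphism $\ell_g$ satisfies $\ell_g(\bar x)=\ell_g(x)$. If $|x|=1$, then $x\bar x=1$, and so $\ell_g(x)=0$. Therefore $\ell_g(x)=m_g(\log|x|)$ for an additive map $m_g$ defined on a subgroup of $\R$. We extend $m_g$ additively to $\R$. Theorem \ref{additive} and the Galois invariance of $\Sigma_k$ give
\begin{equation}\label{galois}
\max_{|I|=k}\sum_{i\in I}\ell_g(\mu_i)=\max_{\gamma\in\Sigma_k}\ell_g(\gamma)=\max_{\gamma\in\Sigma_k}\ell_1(\gamma)\qquad\text{for all }k .
\end{equation}
The right side does not depend on $g$. Hence neither does the multiset $\{|g\,\nu(\mu_i)|\}_i$. The numbers $g\,\nu(\mu_i)$ are real, so $G$ permutes the multiset $\{\nu(\mu_i)^2\}_i$, and
\[
P(x)=\prod_{i=1}^n\big(x-\nu(\mu_i)^2\big)\in\Z[x].
\]

(i) Put $h=\htop(f)$ and $\beta=e^h\in\mathbb L$. All conjugates of an eigenvalue $\gamma$ are eigenvalues, so $\ell_1(\gamma)\leq|N|h$. If $|\gamma|=\beta$, then $\ell_1(\gamma)=\ell_1(\beta)$. This equals $|N|h$ because $\beta$ is totally real. Taking the maximum over $k$ in \eqref{galois}, we obtain
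\[
\log M(P)=2\sum_i\max(\ell_1(\mu_i),0)=2|N|h .
\]
By \eqref{companion}, the endomorphism $g_P$ of $E^n$ has the same entropy as $f^{4|N|}$.

(ii) Here the $\mu_i$ are totally real, so $\nu(\mu_i)=\mu_i^{|N|}$. Thus the multiset $\{|g\mu_i|\}_i$ is independent of $g$, and $P_0=\prod_i(x-\mu_i^2)$ lies in $\Z[x]$. The multipliers of $g_{P_0}$ are the $\mu_i^4$, which are those of $f^4$.

If $f$ is an automorphism, then $\prod\mu_i=1$. So $P$ and $P_0$ have constant term $\pm1$, and $g_P$ and $g_{P_0}$ are automorphisms.
\end{proof}

\begin{proof}[Proof of Theorem C]
Suppose that $\beta$ is totally real and is realized by $f$. Replacing $f$ by an iterate, we may assume that $\exp\htop(f)$ is an integer power of $\beta$. By Theorem A, $\beta$ is realized on $E^n$. By Theorem \ref{criterion}, it is then realized by an automorphism of an abelian variety. This proves (i) for totally real units. Together with Example \ref{example}, it also proves (iii).

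Suppose that $\beta$ is not totally real, and that $d\leq5$ or $G\supset A_d$. If $\beta$ is realized by an automorphism, it is bi-Perron by Lemma \ref{biperron}. It is then realized on an abelian variety by Theorem B (ii) and the results of Section 3. This completes (i). Assertion (ii) follows, since Table \ref{table} was established for abelian varieties.
\end{proof}

\end{document}
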